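\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\lb}{\mathcal L}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{Projective normality of toric fibrations with reduced fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a flat toric fibration with reduced fibers between smooth
projective toric varieties. We prove that, if the fibers have dimension at most
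two, the surjectivity of the multiplication of sections of ample line bundles
passes from $Y$ to $X$. This proves Oda's conjecture for all towers of such
fibrations. For fibers of dimension $k$ we obtain the same result for line
bundles of degree at least $k-1$ on the invariant curves, whatever the dimension
of $X$. The general conjecture remains open. The main point of the proof is a
decomposition property of smooth polytopes with respect to a lattice projection.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective toric variety over an algebraically closed field.
We say that $X$ has the \emph{Oda property} if the multiplication
$$
m_{\lb,\lb'}:\Gamma(X,\lb)\otimes\Gamma(X,\lb')\longrightarrow
\Gamma(X,\lb\otimes\lb')
$$
is surjective for all ample line bundles $\lb,\lb'$. Oda \cite{O} asked whether
this is always so, and the expected positive answer is known as Oda's
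conjecture. It implies that all complete ample linear systems on $X$ give
projectively normal embeddings.

By a \emph{reduced fibration} we mean a flat toric morphism $X\to Y$ of smooth
projective toric varieties with reduced and connected fibers. The fibers may be
reducible. Our main result is

\begin{theoremA}
Let $X\to Y$ be a reduced fibration with fibers of dimension $k$ and suppose
that $Y$ has the Oda property. If the ample line bundles $\lb,\lb'$ have degree
at least $k-1$ on every invariant curve of $X$, then $m_{\lb,\lb'}$ is
surjective. In particular, if $k\leq2$ then $X$ has the Oda property.
\end{theoremA}

So Oda's conjecture holds for every variety obtained from a point by a tower of
reduced fibrations in curves and surfaces, and projective bundles of any rank
may be inserted in the tower. We do not settle the conjecture in general: it is
the statement one gets by taking $Y$ to be a point and dropping the hypothesis
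on the degrees.

The Oda property is known for surfaces, by Fakhruddin \cite{F} (see also
\cite{HNPS}), for Picard number at most three, by Ikeda \cite{I}, and for towers
of projective bundles, see \cite{I} and Curtis, Le and Lowen \cite{CLL}.
Projective normality has recently been proved for smooth toric threefolds, see
Curtis and Liu \cite{CL}; that theorem and ours do not imply each other. In
arbitrary dimension $d$, the $j$-th power of an ample line bundle is normally
generated for $j\geq d-1$ \cite{EW,BGT}, and so is an ample line bundle whose
degrees on the invariant curves are at least $4d(d+1)$, by Gubeladze \cite{G}.
For reduced fibrations Theorem~A replaces $d$ by the dimension of the fibers. It
extends the results on surfaces and on projective bundles by allowing the fibers
to degenerate.

Let us outline the proof. If $P$ and $Q$ are the polytopes of $\lb$ and $\lb'$,
we have to write a lattice point $u$ of $P+Q$ as the sum of a lattice point of
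$P$ and one of $Q$. The fibration cuts $P$ and $Q$ into slices, and those at
integral levels are the polytopes of ample line bundles on $Y$. So it is enough
to find two such slices whose sum contains $u$. For a locally trivial fibration
the slices vary linearly with the level, and any two levels with the right sum
will do. When the fibers degenerate this is no longer true, and the levels have
to be chosen. This is possible by the following result, in which $M$ is the
character lattice and no fibration is involved.

\begin{theoremB}
Let $P,Q\subset M_\R$ be smooth lattice polytopes with the same normal fan, all
of whose edges have lattice length at least $k-1$, and let $\pi:M\to\Z^k$ be a
homomorphism. Then every lattice point of $P+Q$ is a sum $p+q$ of real points
$p\in P$, $q\in Q$ such that $\pi(p)\in\pi(M)$.
\end{theoremB}

To prove it we write $u$ as an average of lattice points close to the vertices
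of $P+Q$. Unless a projective bundle structure gives the result directly, the
decompositions of each of these points project onto a set containing a lattice
parallelepiped. We conclude since a Minkowski average of lattice parallelepipeds
contains a lattice point. Parallelepipeds at the vertices of a smooth polytope
were used by Crespo, Pelayo and Santos \cite{CPS} in their study of Ewald's
conjecture, and the link between covering properties and multiplication of
sections appears in Payne's work on the splitting of the diagonal \cite{P}.

\section{Recalls on smooth polytopes}\label{srecalls}

We fix the notation and prove two elementary lemmas. Our reference for toric
varieties is \cite{CLS}.

Let $M$ be a lattice of rank $d$, let $N$ be its dual and let $\Sigma$ be the fan
in $N_\R$ of a smooth projective toric variety $X$. The linearized ample line
bundles on $X$ correspond to the lattice polytopes in $M_\R$ with inner normal
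fan $\Sigma$. Such polytopes are called \emph{smooth}. The lattice points of the
polytope give a basis of the space of sections, and the lattice lengths of its
edges are the degrees of the line bundle on the invariant curves.

Let $P$ and $Q$ be the polytopes of $\lb$ and $\lb'$. For $u\in M_\R$ set
$$
K(u)=P\cap(u-Q).
$$
Then $m_{\lb,\lb'}$ is surjective if and only if $K(u)$ contains a lattice point
for every lattice point $u$ of $P+Q$.

The faces of $P$, of $Q$ and of $P+Q$ are indexed by the cones of $\Sigma$. If
$F\subset P$ and $G\subset Q$ correspond to the same cone, then so does the face
$F+G$ of $P+Q$, and $F,G$ are smooth polytopes with the same normal fan, for the
sublattice of $M$ parallel to them. For a maximal cone $\si$ we denote by
$p_\si$ and $q_\si$ the corresponding vertices. The primitive directions
$e_1,\dots,e_d$ of the edges at $p_\si$, or at $q_\si$, form a basis of $M$ and
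generate the dual cone $\si^\vee$. For $I\subset[d]=\{1,\dots,d\}$ we put
$e_I=\sum_{i\in I}e_i$, and we call $P_I$ and $Q_I$ the faces at $p_\si$ and
$q_\si$ spanned by the directions $e_i$, $i\in I$.

\begin{lemma}\label{laverage}
Let $u\in M_\R$, and for each maximal cone $\si$ let $u_\si$ be a point of $P+Q$
such that $u-u_\si\in\si^\vee$. Then there are $\la_\si\geq0$ with sum $1$ such
that $\sum_\si\la_\si K(u_\si)\subset K(u)$.
\end{lemma}
\begin{proof}
Every $\omega\in N_\R$ lies in some $\si$, and then
$\langle u,\omega\rangle\geq\langle u_\si,\omega\rangle$. So no hyperplane
strictly separates $u$ from the points $u_\si$, and $u$ is a convex combination
$\sum\la_\si u_\si$. If $p^\si\in K(u_\si)$ for all $\si$, then
$p=\sum\la_\si p^\si$ lies in $P$ and $u-p=\sum\la_\si(u_\si-p^\si)$ lies in $Q$.
\end{proof}

\begin{lemma}\label{lcube}
Suppose that all edges of $P$ have length at least $k-1$. Fix $\si$ and let
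$I\subset[d]$ have $k\geq1$ elements.
\begin{enumerate}[i)]
\item For every proper subset $J$ of $I$ we have $p_\si+e_J\in P$.
\item If $p_\si+e_I\notin P$, then $k\geq2$ and $P_I$ is the simplex with
vertices $p_\si$ and $p_\si+(k-1)e_i$, $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $p_\si=0$ and $I=[k]$. A nonempty proper subset $J$ has at most
$k-1$ elements, so $e_J$ is the mean of the points $|J|e_i\in P$, $i\in J$. This
proves i).

If the edges $e_1,\dots,e_k$ have length at least $k$, which is the case for
$k=1$, the same argument gives $e_I\in P$. So assume that $k\geq2$ and that
$v=(k-1)e_1$ is a vertex. By smoothness the edges of $P_I$ at $v$ have primitive
directions $-e_1$ and $e_j+a_je_1$, with $a_j\in\Z$ and $j=2,\dots,k$. The points
$$
w_j=v+(k-1)(e_j+a_je_1)=(k-1)\bigl((1+a_j)e_1+e_j\bigr)
$$
lie in $P$, hence $a_j\geq-1$. If all the $a_j$ equal $-1$, the sum of the
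coordinates attains its maximum on $P_I$ at $v$, and $P_I$ is the simplex in ii).
Otherwise we may suppose $a_2\geq0$. Then $(k-1)(e_1+e_2)$ lies on the segment
from $(k-1)e_2$ to $w_2$, and $e_I$ is the mean of the $k-1$ points
$(k-1)(e_1+e_2)$, $(k-1)e_3,\dots,(k-1)e_k$ of $P$.
\end{proof}

\section{The slices}\label{sslices}

In this section we describe how a reduced fibration cuts the polytope of an
ample line bundle. We will only use the following form of the definition (see
\cite{AK} for the translation of flatness and reducedness in terms of fans).

\begin{definition}\label{dfibration}
Let $X$ and $Y$ be smooth projective toric varieties with fans $\Sigma$ in
$N_\R$ and $\Sigma_Y$ in $(N_Y)_\R$. A toric morphism $f:X\to Y$ is a
\emph{reduced fibration} if the map $N\to N_Y$ is surjective and sends the
primitive generator of each ray of $\Sigma$ either to zero or to the primitive
generator of a ray of $\Sigma_Y$.
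\end{definition}

The dual lattice $M_Y$ of $N_Y$ is then a direct summand of $M$. We denote by
$\pi$ the projection $M\to M/M_Y\simeq\Z^k$, where $k$ is the dimension of the
fibers. For $m\in M$ we consider the slice
$$
P(m)=(P-m)\cap(M_Y)_\R.
$$

\begin{proposition}\label{pslice}
Let $P$ be the polytope of an ample line bundle on $X$. If $P(m)$ is nonempty,
then it is the polytope of an ample line bundle on $Y$.
\end{proposition}
\begin{proof}
Translating $P$ we may assume $m=0$. Let $R\subset(M_Y)_\R$ be the polytope of
some ample line bundle on $Y$. It is also the polytope of the pull back of this
line bundle, which is nef on $X$. Since the ample cone is open, $P=\ep R+P'$ for
a small $\ep>0$ and a polytope $P'$. As $R$ lies in $(M_Y)_\R$, we get
$$
P(0)=\ep R+\bigl(P'\cap(M_Y)_\R\bigr).
$$
Hence $P(0)$ has full dimension in $(M_Y)_\R$ and its normal fan refines
$\Sigma_Y$.

On the other hand, restricting the inequalities of $P$, we see that $P(0)$ is
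defined by inequalities $\langle x,v\rangle\geq c$ in which $v$ is the primitive
generator of a ray of $\Sigma_Y$ and $c$ is an integer. So the normal fan of
$P(0)$ has no other rays than those of $\Sigma_Y$. A simplicial fan has no proper
refinement without new rays, therefore this normal fan is $\Sigma_Y$. Finally
each vertex of $P(0)$ takes integer values on a basis of $N_Y$, so it is a
lattice point.
\end{proof}

\section{Projective normality}\label{snormality}

We now deduce Theorem~A from Proposition \ref{pslice} and from Theorem~B, whose
proof occupies Section \ref{sreal}.

\begin{proof}[Proof of Theorem~A]
Let $u$ be a lattice point of $P+Q$. By Theorem~B, applied to the projection
$\pi:M\to M/M_Y$, we can write $u=p+q$ with $p\in P$, $q\in Q$ and
$\pi(p)=\pi(m)$ for some $m\in M$. Put $m'=u-m$. Then $p-m\in P(m)$ and
$q-m'\in Q(m')$, so that
$$
0\in P(m)+Q(m').
$$
By Proposition \ref{pslice} both summands are polytopes of ample line bundles on
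$Y$. Since $Y$ has the Oda property, there is a lattice point $x\in P(m)$ with
$-x\in Q(m')$. Then $m+x$ is a lattice point of $K(u)$.

An ample line bundle has degree at least $1$ on every curve, so the hypothesis on
the degrees is void for $k\leq2$.
\end{proof}

\begin{corollary}\label{ctower}
Let $X=X_n\to X_{n-1}\to\dots\to X_0$ be a sequence of toric morphisms of smooth
projective toric varieties, each of which is either a reduced fibration with
fibers of dimension at most two or the projective bundle of a sum of line
bundles. If $X_0$ has the Oda property, for instance if it is a point, then $X$
has the Oda property. In particular every ample line bundle on $X$ defines a
projectively normal embedding.
\end{corollary}
\begin{proof}
We show that the property passes from $X_{i-1}$ to $X_i$. For a step of the
first kind this is Theorem~A. For a projective bundle, the kernel of the map of
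lattices is generated by ray generators $v_0,\dots,v_a$ with sum zero, and every
maximal cone contains all of them but one. So the proof of Theorem~A applies,
with Proposition \ref{pbundle} below in place of Theorem~B. The last claim
follows from the surjectivity of $m_{\lb,\lb^j}$ for all $j\geq1$.
\end{proof}

\begin{corollary}
Let $X\to Y$ be a reduced fibration with fibers of dimension $k\geq2$ over a
variety with the Oda property, and let $\lb$ be ample on $X$. Then $\lb^j$ is
normally generated for all $j\geq k-1$.
\end{corollary}
\begin{proof}
All positive powers of $\lb^j$ satisfy the hypothesis of Theorem~A.
\end{proof}

Reduced fibrations with singular fibers exist over any base $Y$ of positive
dimension. Start from a projective bundle over $Y$, or from the product of $Y$
with a toric surface. In any reduced fibration, let $v,w$ generate a two
dimensional cone of $\Sigma$, with $w$ in the kernel of $N\to N_Y$. Blowing up the
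corresponding subvariety adds the ray $v+w$, which has the same image as $v$. So
we get again a reduced fibration, and we can repeat this as often as we like.
When $v$ is not in the kernel, the inverse image of a divisor of $Y$ acquires a
new component.

Theorem~B also gives a result in which the projection need not come from a
morphism. Call a set of vectors in a lattice of rank $r$ \emph{unimodular} if any
$r$ linearly independent vectors of the set form a basis of the lattice.

\begin{corollary}
Let $N_0$ be a direct summand of $N$ of rank $k$ such that the images of the ray
generators of $\Sigma$ in $N/N_0$ form a unimodular set. If the ample line
bundles $\lb,\lb'$ have degree at least $k-1$ on all invariant curves, then
$m_{\lb,\lb'}$ is surjective. In particular $X$ has the Oda property if
$k\leq2$.
\end{corollary}
\begin{proof}
Let $\pi:M\to\operatorname{Hom}(N_0,\Z)$ be the restriction, whose kernel is dual
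to $N/N_0$, and let $u$ be a lattice point of $P+Q$. By Theorem~B there is
$m\in M$ such that $(K(u)-m)\cap(\ker\pi)_\R$ is nonempty. This polytope is
defined by inequalities with integer constants, whose normals belong up to sign
to our unimodular set. So its vertices are lattice points.
\end{proof}

Thus Oda's conjecture holds for a smooth polytope whenever the matrix whose rows
are its facet normals is totally unimodular up to two arbitrary columns.

\section{Real decompositions}\label{sreal}

This section is devoted to Theorem~B. In the first two parts we find a point of
$K(u)$ with integral projection in two special situations. In the third part we
show that one of them always occurs.

Smoothness cannot be dropped from the theorem. Let $P=Q$ be the tetrahedron with
vertices $(0,0,0)$, $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ in $\Z^3$ and let
$u=(1,1,1)$. Then $K(u)$ is the octahedron spanned by the centers of the facets
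of the unit cube, and its projection on the first two coordinates contains no
lattice point.

\subsection{Averages of parallelepipeds}\mbox{}\\
By a \emph{lattice parallelepiped} in $\R^k$ we mean a set
$a+\sum_{i=1}^k[0,1]\,b_i$, where $a,b_1,\dots,b_k\in\Z^k$ and the $b_i$ are
linearly independent. The next proposition is an application of the classical
method of H\"ormander, Bombieri and Skoda, in which a holomorphic function is
produced by a weight with an isolated non integrable singularity. We claim no
novelty for it. We use the following existence theorem, see
\cite[Corollary 5.3]{D}.

\emph{Let $T$ be a Stein manifold of dimension $k$ with a K\"ahler form $\theta$,
and let $\varphi$ be a plurisubharmonic function with
$i\partial\bar\partial\varphi\geq\theta$. If $\eta$ is a $\bar\partial$ closed
form of type $(k,1)$, square integrable with respect to $\theta$ and the weight
$e^{-\varphi}$, then $\eta=\bar\partial\xi$ for a form $\xi$ of type $(k,0)$
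which is square integrable with the same weight.}

\begin{proposition}\label{pcovering}
Let $\Pi_1,\dots,\Pi_n$ be lattice parallelepipeds in $\R^k$ and let
$\la_1,\dots,\la_n\geq0$ have sum $1$. Then $Z=\sum_j\la_j\Pi_j$ contains a
point of $\Z^k$.
\end{proposition}
\begin{proof}
Write $\Pi_j=a_j+\sum_i[0,1]\,b_{ji}$ and $a=\sum_j\la_ja_j$. Let $T=(\C^*)^k$,
with identity $\mathbf 1$ and Haar measure $\mu$, and put
$\Log t=(\log|t_1|,\dots,\log|t_k|)$. Set $g_j(t)=\prod_i(t^{b_{ji}}-1)$ and, for
$0<\ep<1$,
$$
\varphi(t)=2\langle a,\Log t\rangle+(1-\ep)\sum_j\la_j\log|g_j(t)|^2
+\ep k\log|t-\mathbf 1|^2+\ep\log(1+|t|^2).
$$
Each summand is plurisubharmonic, so $i\partial\bar\partial\varphi\geq\theta$ for
the K\"ahler form $\theta=\ep\,i\partial\bar\partial\log(1+|t|^2)$. We need three
properties of $\varphi$.

\begin{enumerate}[i)]
\item \emph{The function $e^{-\varphi}$ is locally integrable outside
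$\mathbf 1$.} For each $j$ the functions $t^{b_{j1}},\dots,t^{b_{jk}}$ are local
coordinates at every point of $T$, hence $|g_j|^{-2(1-\ep)}$ is locally
integrable. By H\"older's inequality so is $\prod_j|g_j|^{-2(1-\ep)\la_j}$.
\item \emph{It is not integrable in any neighborhood of $\mathbf 1$.} Each $g_j$
vanishes to order $k$ at this point, so that near it
$e^{-\varphi}\geq c\,|t-\mathbf 1|^{-2k}$ with $c>0$.
\item \emph{There is a constant $C$ such that $\varphi(t)\leq2h(\Log t)+C$ on
$T$,} where $h$ is the support function of
$$
Z_\ep=a+(1-\ep)(Z-a)+\ep(k+1)\Delta
$$
and $\Delta$ is the standard simplex of $\R^k$. This follows from
$|t^b-1|\leq2\max(1,|t^b|)$ and from the fact that $|t-\mathbf 1|^2$ and
$1+|t|^2$ are bounded by a constant multiple of
$\max(1,|t_1|^2,\dots,|t_k|^2)$.
\end{enumerate}

Choose a smooth function $\chi$ with compact support in $T$ and equal to $1$ near
$\mathbf 1$, and let $\Omega=\bigwedge_i dt_i/t_i$. By i) the existence theorem
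applies to $\eta=\bar\partial\chi\wedge\Omega$. The square norm of a form of type
$(k,0)$ does not depend on $\theta$, so we obtain a function $g$ with
$\bar\partial g=\bar\partial\chi$ and $\int_T|g|^2e^{-\varphi}d\mu<\infty$. Near
$\mathbf 1$ the function $g$ is holomorphic, and $g(\mathbf 1)=0$ by ii).
Therefore $f=\chi-g$ is a nonzero holomorphic function on $T$, and by iii)
$$
\int_T|f|^2e^{-2h(\Log t)}d\mu<\infty.
$$
Let $t^m$ be a monomial occurring in the Laurent expansion of $f$. Parseval's
formula on the fibers of $\Log$ gives
$\int_{\R^k}e^{2\langle m,x\rangle-2h(x)}dx<\infty$. If $m$ were outside $Z_\ep$,
the exponent would be positive on a nonempty open cone. So $m\in Z_\ep$. As $\ep$
tends to zero the polytopes $Z_\ep$ converge to $Z$, and the claim follows since
$Z$ is compact and $\Z^k$ is closed.
\end{proof}

\subsection{Projective bundles}\mbox{}\\
From now on $P$ and $Q$ are smooth lattice polytopes with normal fan $\Sigma$ and
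$u$ is a lattice point of $P+Q$. In this part we make no assumption on the length
of the edges.

\begin{proposition}\label{pbundle}
Let $v_0,\dots,v_a$ be ray generators of $\Sigma$ with sum zero such that every
maximal cone contains all of them but one. Then there is $p\in K(u)$ with
$\langle p,v_i\rangle\in\Z$ for $i=0,\dots,a$.
\end{proposition}
\begin{proof}
Let $x_i$ and $y_i$ be the affine functions with linear part $v_i$ whose minimum
on $P$, respectively on $Q$, is zero. The sums $b=\sum x_i$ and $b'=\sum y_i$ are
constant integers. For $p\in K(u)$ the number $n_i=x_i(p)+y_i(u-p)$ is a
nonnegative integer which does not depend on $p$, and $\sum n_i=b+b'$. Choose
integers $0\leq m_i\leq n_i$ with $\sum m_i=b$.

Let $\si$ be a maximal cone and let $v_l$ be the vector it does not contain. For
$i\neq l$ let $f_i$ be the primitive direction of the edge at $p_\si$ which
leaves the facet $x_i=0$. One step along $f_i$ raises $x_i$ by one, lowers $x_l$
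by one and does not change the other $x_j$. At the other end of the edge $x_i$ is
positive, so $x_l$ is zero. Hence this edge has length $b$, and similarly the
corresponding edge of $Q$ has length $b'$. It follows that
$$
p^\si=p_\si+\sum_{i\neq l}m_if_i\in P
\qquad\text{and}\qquad
q^\si=q_\si+\sum_{i\neq l}(n_i-m_i)f_i\in Q.
$$
Put $u_\si=p^\si+q^\si$. In the basis of edge directions the vector
$u-p_\si-q_\si$ has nonnegative coordinates, and its coordinate along $f_i$ is
$n_i$. So $u-u_\si\in\si^\vee$. By Lemma \ref{laverage} some convex combination
$p$ of the points $p^\si$ lies in $K(u)$. Since $x_i(p^\si)=m_i$ for all $i$ and
all $\si$, we have $x_i(p)=m_i$.
\end{proof}

\subsection{The general case}\mbox{}\\
We can now put the two previous results together.

\begin{proof}[Proof of Theorem~B]
The point $u$ lies in the relative interior of a face $F+G$ of $P+Q$. We may
replace $P$ and $Q$ by lattice translates of $F$ and $G$ containing the origin,
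$M$ by the sublattice parallel to these faces, and $\Z^k$ by the image of this
sublattice. This does not increase $k$. So we assume that $u$ is an interior
point of $P+Q$ and that $\pi$ is surjective. We also assume $k\geq1$, as
otherwise there is nothing to prove.

Let $\si$ be a maximal cone with edge directions $e_1,\dots,e_d$. The coordinates
of $u-p_\si-q_\si$ in this basis are positive integers. Hence
$$
u-(p_\si+q_\si+e_H)\in\si^\vee\qquad\text{for all }H\subset[d].
$$
Call $\si$ \emph{good} if $\pi\bigl(K(p_\si+q_\si+e_H)\bigr)$ contains a lattice
parallelepiped of $\R^k$ for some $H$. If all maximal cones are good, then by
Lemma \ref{laverage} the set $\pi(K(u))$ contains a Minkowski average of lattice
parallelepipeds, and the theorem follows from Proposition \ref{pcovering}. So let
us fix a cone $\si$ which is not good. We show in four steps that Proposition
\ref{pbundle} applies. Call $I\subset[d]$ \emph{basic} if the vectors $\pi(e_i)$,
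$i\in I$, form a basis of $\R^k$.

\emph{First step: $k\geq2$ and, for every basic $I$, one of $P_I$, $Q_I$ is the
simplex of Lemma \ref{lcube}~ii).} Otherwise, by that lemma, $p_\si+e_J\in P$ and
$q_\si+e_J\in Q$ for all $J\subset I$. Then $K(p_\si+q_\si+e_I)$ contains the
parallelepiped with vertices $p_\si+e_J$, and $\si$ is good. Since $P$ and $Q$
have the same normal fan, we also see that $P_I$ and $Q_I$ are both simplices for
every basic $I$.

Now fix a basic set $I$. The theorem is symmetric in $P$ and $Q$, so we may
suppose that $P_I$ has vertices $p_\si$ and $p_\si+be_i$, $i\in I$, where
$b=k-1$. Let $x_1,\dots,x_d$ be the coordinates with origin $p_\si$ in the basis
$e_1,\dots,e_d$. As $P$ is simple, the facet of $P_I$ opposite to $p_\si$ is cut
out by a unique facet of $P$. Smoothness at the vertices $p_\si+be_i$ shows that
the primitive inequality of this facet has the form
$$
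x_0:=b-\sum_{j=1}^d c_jx_j\geq0,\qquad
c_j\in\Z,\quad c_i=1\text{ for }i\in I.
$$
All the points $p_\si+be_j$ belong to $P$, hence $c_j\leq1$ for every $j$. The
simplex $Q_I$ has vertices $q_\si$ and $q_\si+b'e_i$, $i\in I$, for some
$b'\geq b$.

\emph{Second step: if $c_j\leq0$ then $\pi(e_j)=0$.} Otherwise we can exchange
$j$ with an element of $I$ and get a basic set $I'$. Since $k\geq2$, the set $I'$
contains some $i\in I$. By the first step $P_{I'}$ is a simplex, so
$P_{\{i,j\}}$ is a triangle. Its side opposite to $p_\si$ passes through
$p_\si+be_i$, and therefore lies on the facet $x_0=0$. So $x_0$ vanishes at the
end of the edge $e_j$, and this forces $c_j>0$.

\emph{Third step: no $c_j$ is negative.} Suppose $c_j=-c$ with $c\geq1$. For
$i\in I$, the edge at $p_\si+be_i$ which leaves the facet $x_j=0$ has primitive
direction $e_j+ce_i$. So $P$ contains the simplex with vertices $p_\si+e_j$ and
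$p_\si+e_j+(b+c)e_i$, $i\in I$. As $b+c\geq k$, we get $p_\si+e_j+e_J\in P$ for
all $J\subset I$. In the same way $q_\si+e_j+e_J\in Q$ for all $J\subset I$.
Together with Lemma \ref{lcube}~i), this shows that $K(p_\si+q_\si+e_I+e_j)$
contains the points
$$
p_\si+e_J\quad\text{for }J\subsetneq I,
\qquad\text{and}\qquad p_\si+e_I+e_j.
$$
By the second step $\pi(e_j)=0$, so their images are the $2^k$ vertices of a
lattice parallelepiped. This contradicts the choice of $\si$.

\emph{Fourth step.} Let $A=\{j\mid c_j=1\}$. We now know that
$$
x_0+\sum_{j\in A}x_j=b
\qquad\text{and}\qquad
\pi(p)=\pi(p_\si)+\sum_{j\in A}x_j(p)\,\pi(e_j)\quad\text{for all }p\in M_\R.
$$
We claim that at every vertex of $P$ exactly one of the functions $x_j$,
$j\in A\cup\{0\}$, is nonzero. This holds at $p_\si$. Suppose that it holds at a
vertex $v$, say $x_l(v)=b$, and consider an edge at $v$ on which these functions
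are not all constant. Their sum being constant, one of them, $x_j$, increases
along the edge. Its slope is a positive integer and the edge has length at least
$b$, so $x_j\geq b$ at the other end. There $x_j=b$ and all the other functions
vanish. The claim follows because the graph of $P$ is connected.

Thus the normals of the facets $x_j=0$, $j\in A\cup\{0\}$, satisfy the hypothesis
of Proposition \ref{pbundle}. We obtain a point $p\in K(u)$ with $x_j(p)\in\Z$
for all $j\in A$, and then $\pi(p)\in\pi(M)$.
\end{proof}

\end{document}
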